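\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{vdef}{Definition}[section]
\newtheorem{lem}[vdef]{Lemma}
\newtheorem{prop}[vdef]{Proposition}
\newtheorem{cor}[vdef]{Corollary}
\newtheorem{thm}[vdef]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[vdef]{Remark}
\newtheorem{ex}[vdef]{Example}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\g}{\mathfrak{g}}

\title{Cohomology and deformations of\\ non-trapping Courant algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the standard cohomology $H^\bullet_{st}(E)$ of a Courant algebroid $E$ over a closed manifold, with no assumption on the rank of the anchor. We call $E$ non-trapping if, for some Riemannian metric, the length of each non-zero covector conormal to a leaf is changed to first order by the flow of some section. This open condition holds for all transitive Courant algebroids, and for many with singular or dense leaves. We prove that every $H^n_{st}(E)$ is then finite dimensional, and that the standard complex, which need not be elliptic, has a Hodge decomposition that survives perturbation. We deduce a Kuranishi theorem: every Courant algebroid close to $E$ is isomorphic to a member of one finite dimensional family, cut out in $H^3_{st}(E)$ by a map to $H^4_{st}(E)$. In particular $E$ is rigid if $H^3_{st}(E)=0$. The same results hold for Lie algebroids and Poisson structures.
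\end{abstract}

\section{Introduction}

This paper is about the size of the cohomology of a Courant algebroid, and about what this cohomology says on its deformations. Courant algebroids were defined by Liu, Weinstein and Xu~\cite{LWX} in order to form the double of a Lie bialgebroid. By work of Roytenberg and \v Severa~\cite{Roy}, a Courant structure on a pseudo-Euclidean bundle $E\to M$ amounts to a cubic function $H$ on a graded symplectic manifold with $\{H,H\}=0$. The cohomology of $Q=\{H,\cdot\}$ is the standard cohomology $H^\bullet_{st}(E)$. Infinitesimal deformations live in degree three and their obstructions in degree four. Keller and Waldmann~\cite{KW} developed the corresponding formal deformation theory, and Cueca and Mehta~\cite{CM} described $Q$ by a Cartan formula.

The general computations in the literature require an anchor $\rho$ of constant rank. Ginot and Gr\"utzmann~\cite{GG} proved the conjecture of Sti\'enon and Xu~\cite{SX} that standard and naive cohomology agree when $\rho$ is onto. They also introduced a spectral sequence, which they studied when the leaves are the fibers of a product. Cai, Chen and Xiang~\cite{CCX} extended this to all regular Courant algebroids by means of a minimal model. These results reduce the problem to cohomology along the leaves. They give no control of that cohomology when leaves are dense, a difficulty already noted in~\cite{GG}, and they do not apply to singular leaves.

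Two basic questions thus remain. When is $H^n_{st}(E)$ finite dimensional? When does it govern actual deformations, and not just formal ones? For transitive $E$ over a closed manifold the standard complex is elliptic, and classical methods apply. In every other case its symbol vanishes on the set $\Sigma$ of non-zero covectors conormal to the leaves.

\smallskip

We answer both questions under a first order condition along $\Sigma$. Sections of $E$ generate flows on $M$, hence on $T^*M$. We call $E$ \emph{non-trapping} if there is a Riemannian metric such that, at each point of $\Sigma$, one of these flows changes the length of the covector to first order. Our first main result is Theorem~\ref{thm:hodge}, with Corollary~\ref{c:finite}. If $M$ is closed and $E$ is non-trapping, then each $H^n_{st}(E)$ is finite dimensional, its dimension is upper semicontinuous in $E$, and the standard complex has a Hodge decomposition. The second main result is Theorem~\ref{thm:kur}. There is a map $\kappa$ from a ball in $H^3_{st}(E)$ to $H^4_{st}(E)$ whose zeros parametrize a family of Courant algebroids, and every Courant algebroid which is $C^\infty$-close to $E$ is smoothly isomorphic to a member of this family. The nearby algebroids may have different leaves.

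Non-trapping examples include anchors generating the vector fields tangent to a divisor with normal crossings, actions of reductive groups with finitely many orbits on real flag manifolds, and smooth weak stable foliations of Anosov flows. We do not treat all Courant algebroids, and the conclusions are false in that generality. At a linear zero with semisimple isotropy our condition is sharp, see Remark~\ref{rem:sharp}.

\smallskip

Finiteness was known in particular geometries, such as the logarithmic tangent bundle (Mazzeo--Melrose, see~\cite{Mel93}) and, in degree one, certain Anosov foliations~\cite{MM}. In the holomorphic category there are general results based on holonomic $D$-modules~\cite{ES,PS}. Kuranishi's theorem~\cite{Kur} and its version for generalized complex structures~\cite{Gua} rest on ellipticity. The rigidity theorems of Conn~\cite{Conn} and M\u arcu\c t~\cite{Mar} rest on compactness of an integrating group or of the source fibers of a groupoid. We know of no earlier general finiteness or Kuranishi theorem for smooth Courant or Lie algebroids that allows both singular and dense leaves.

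Our proof borrows two ideas. The first is that a first order operator may become positive in Sobolev spaces of high order. It goes back to Moser~\cite{Mos}, and is related to Kohn's weights~\cite{Kohn} and to Melrose's radial estimates~\cite{Mel94}. The second is to use contraction with a hyperbolic vector field as a chain homotopy, as in~\cite{DR,GGHW}. Here we contract with a section of $E$ that depends on the covector, so that no single vector field has to be hyperbolic. The resulting estimate makes no use of $Q^2=0$. It therefore holds on a full neighborhood of $H$, which is what the Nash--Moser theorem requires.

\smallskip

The paper is organized as follows. Section~\ref{s:defn} recalls the standard complex. Section~\ref{s:nt} introduces non-trapping anchors and gives examples. The Hodge decomposition is proved in Section~\ref{s:hodge} and the Kuranishi theorem in Section~\ref{s:kur}. In Section~\ref{s:log} we work out logarithmic examples and compare with naive cohomology. An appendix collects what we use about tame maps.

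\section{Courant algebroids and their cohomology}\label{s:defn}

Unless stated otherwise, $M$ is a closed manifold and spaces of sections carry the $C^\infty$ topology.

\begin{vdef}[Courant algebroid]
A Courant algebroid is a vector bundle $E\to M$ with a non-degenerate symmetric form $\langle\cdot,\cdot\rangle$, an anchor $\rho:E\to TM$ and a bracket on $\Gamma(E)$, such that each $[e,\cdot]$ is a derivation of the bracket and
\begin{gather*}
[e,fe']=f[e,e']+(\rho(e)f)e',\qquad [e,e']+[e',e]=\rho^*d\langle e,e'\rangle,\\
\rho(e)\langle e',e'\rangle=2\langle[e,e'],e'\rangle .
\end{gather*}
\end{vdef}

The anchor preserves brackets, so $\rho(\Gamma(E))$ defines a singular foliation. We identify $E$ with $E^*$ and use the following facts from~\cite{Roy}. A pseudo-Euclidean bundle $E$ determines a graded commutative algebra $\A^\bullet$ with a Poisson bracket of degree $-2$, which is a bidifferential operator.
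\begin{description}
\item[(1)] A metric connection on $E$ identifies $\A^n$ with the sections of $\bigoplus_{a+2b=n}\Lambda^aE^*\otimes S^bTM$.
\item[(2)] Courant structures on $E$ correspond to elements $H\in\A^3$ with $\{H,H\}=0$. The anchor is given by $\{H,f\}=\rho^*df$.
\item[(3)] $\A^2$ is the Lie algebra of infinitesimal isometries of $E$, covering arbitrary vector fields on $M$. Isometries act on $\A^\bullet$, and two Courant structures are isomorphic when their Hamiltonians lie in one orbit.
\end{description}

\begin{vdef}[Standard cohomology]
$H^\bullet_{st}(E)$ is the cohomology of $(\A^\bullet,Q)$, where $Q=\{H,\cdot\}$.
\end{vdef}

The naive cohomology of~\cite{SX} is that of the subcomplex of sections of $\Lambda^\bullet E$ annihilated by contraction with $\rho^*(T^*M)$.

Our analysis uses only one property of $Q$, which we now isolate. Let $E$ be any vector bundle and $V=\Lambda^\bullet E^*\otimes W$, where $W$ is a non-negatively graded bundle of finite rank in each degree.

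\begin{vdef}[Koszul operator]
A Koszul operator is a linear map $D:\Gamma(V^\bullet)\to\Gamma(V^{\bullet+1})$ together with a bundle map $\rho_D:E\to TM$, its anchor, such that
$$D(fu)=fDu+\rho_D^*df\wedge u\qquad\text{for all } f\in C^\infty(M).$$
\end{vdef}

We do not ask that $D^2=0$. Such a $D$ is a first order differential operator with principal symbol $i\rho_D^*\xi\wedge$. After choosing a connection on $V$, it is given by $\rho_D$ and a term of order zero. In a bounded range of degrees, Koszul operators are therefore the sections of a vector bundle. Norms $\|D\|_{C^k}$ and neighborhoods always refer to the finitely many degrees in use.

\begin{ex}\label{ex:koszul}
For any $\Theta\in\A^3$, the derivation $\{\Theta,\cdot\}$ is a Koszul operator, and its coefficients are given by a linear differential operator applied to $\Theta$. The differential of a Lie algebroid with coefficients in a representation is another example.
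\end{ex}

\section{Non-trapping anchors}\label{s:nt}

Let $\rho:E\to TM$ be a bundle map and put
$$\Sigma=\{\xi\in T^*M\setminus0\,:\,\rho^*\xi=0\}.$$
For $e\in\Gamma(E)$ let $p_e(\xi)=\xi(\rho(e))$. The Hamiltonian vector field $\hat e$ of $p_e$ is the cotangent lift of $\rho(e)$. Given a Riemannian metric, let $\G$ be the Hamiltonian vector field of $\log|\xi|$ on $T^*M\setminus0$, and set
$$\theta_e=\G p_e=-\hat e(\log|\xi|).$$
This is a quadratic form divided by $|\xi|^2$, so it is even and homogeneous of degree zero. We have $\theta_{fe}=f\theta_e+p_e\,\G f$. Hence, for $\xi\in\Sigma$ above $x$, the number $\theta_e(\xi)$ is a linear function of $e(x)$.

\begin{vdef}[Non-trapping]
The anchor $\rho$ is non-trapping if there is a Riemannian metric on $M$ such that for every $\xi\in\Sigma$ there is a section $e$ with $\theta_e(\xi)\neq0$. A Courant algebroid or Lie algebroid is non-trapping if its anchor is.
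\end{vdef}

Since $\G$ is a multiple of the geodesic vector field, the condition says that a geodesic leaving a leaf orthogonally stops being orthogonal to the leaves at first order. This is the extreme opposite of a Riemannian foliation.

\begin{lem}
Non-trapping is a $C^1$-open condition on $\rho$. If $\rho$ is non-trapping and $\rho(\Gamma(E))\subset\rho'(\Gamma(E'))$, then $\rho'$ is non-trapping.
\end{lem}
\begin{proof}
Let $e_1,\dots,e_r$ span $E$. The condition says that $\sum_j(p_{e_j}^2+\theta_{e_j}^2)>0$ on the unit cosphere bundle, which is compact. For the second claim note that $\Sigma'\subset\Sigma$.
\end{proof}

So if $A$ is a non-trapping Lie algebroid, the double $A\oplus A^*$ of any Lie bialgebroid structure on $A$ is non-trapping, and so is $A\oplus A^*$ twisted by a closed $3$-form on $A$.

For a Courant or Lie algebroid, let $\g_x$ be the Lie algebra of linearizations at $x$ of those vector fields in $\rho(\Gamma(E))$ that vanish at $x$. It acts on the conormal space $\ker\rho_x^*$.

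\begin{prop}\label{p:orbits}
If every $\g_x$ has at most countably many orbits in $\ker\rho_x^*$, then $E$ is non-trapping, for any metric.
\end{prop}
\begin{proof}
Let $\xi\in\Sigma$ lie above $x$, and suppose $\xi\notin\g_x\cdot\xi$. By linearity no orbit is tangent to the ray $\R_{>0}\xi$ at any point. Each orbit then meets the ray in a countable set, which contradicts the hypothesis. So there is a section $e$ for which $\hat e(\xi)$ is the radial vector, and $\theta_e(\xi)=-1$.
\end{proof}

\begin{ex}
The proposition applies to transitive Courant algebroids, where $\Sigma$ is empty. It applies when $\rho(\Gamma(E))$ consists of the vector fields tangent to a real divisor with normal crossings, or of the logarithmic vector fields of a complex one. An instance is the action Courant algebroid~\cite{LBM} of $\g\oplus\g$ on the wonderful compactification of a complex adjoint group.
\end{ex}

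In the next class of examples the closures of the leaves can be as singular as Schubert varieties. We need a consequence of the Kempf--Ness theorem~\cite{KN,RS}. Let $\mathfrak h$ be the Lie algebra of a real algebraic group of automorphisms of a Euclidean space, stable under transposition. If $v\ne0$ and $(Yv,v)=0$ for all $Y\in\mathfrak h$, then there is an invariant homogeneous polynomial of positive degree that does not vanish at $v$.

\begin{prop}\label{p:flag}
Let $G$ be a real semisimple algebraic group and $M=G/P$ a real flag manifold. Let $G'\subset G$ be a reductive algebraic subgroup with finitely many orbits on $M$. Then the action Lie algebroid $\g'\ltimes M$ is non-trapping.
\end{prop}
\begin{proof}
Choose a Cartan involution of $G$ preserving $G'$, and the associated Euclidean structure on $\g\cong\g^*$. The moment map $\mu:T^*M\to\g$ is equivariant, and it is linear and injective on each fiber. Thus $|\xi|=|\mu(\xi)|$ defines a Riemannian metric.

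Suppose that all $\theta_Y$, $Y\in\g'$, vanish at some $\xi\in\Sigma$. Then $([Y,\mu(\xi)],\mu(\xi))=0$ for all $Y\in\g'$. So there is a $\g'$-invariant homogeneous polynomial $f$ of degree $d>0$ with $f(\mu(\xi))\neq0$. The function $f\circ\mu$ Poisson commutes with the $p_Y$, so its trajectory $(x(t),\xi(t))$ through $\xi$ stays in $\Sigma$. By Euler's identity,
$$\xi(t)(\dot x(t))=d\cdot f(\mu(\xi))\neq0 .$$
The orbits are locally closed and finite in number, so $x(t)$ stays in one orbit during some open time interval. There $\xi(t)$ is conormal to this orbit, and $\xi(t)(\dot x(t))=0$. This is a contradiction.
\end{proof}

\begin{ex}
Suppose that the flow $\phi_t$ of some $\hat e$ satisfies $|\phi_T\xi|<|\xi|$ on $\Sigma$, for some $T>0$. The metric $\int_0^T|\phi_t\xi|^2dt$ has derivative $|\phi_T\xi|^2-|\xi|^2$ along $\hat e$, so $E$ is non-trapping. This covers the weak stable foliation of an Anosov flow whenever that foliation is smooth. For the geodesic flow of a closed hyperbolic manifold, all its leaves are dense.
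\end{ex}

\begin{rem}\label{rem:sharp}
Some hypothesis is needed for the results below. Let $F$ be a linear foliation of the $2$-torus and $E=F\oplus F^*$. Then $H^0_{st}(E)$ has dimension one for irrational slopes and infinite dimension for rational ones. So finiteness and semicontinuity both fail.

Suppose next that, near a point $x$, the vector fields $\rho(\Gamma(E))$ are generated by a linear representation of a semisimple Lie algebra. If it has no non-constant invariant polynomial, then neither has its dual. By the Kempf--Ness theorem the non-trapping condition then holds near $x$ for a suitable metric. If it has such a polynomial, then the degree zero cohomology of the germ of $E$ at $x$ is infinite dimensional.
\end{rem}

\section{Hodge decomposition for non-trapping Courant algebroids}\label{s:hodge}

In this section $Q$ is a Koszul operator on $V=\Lambda^\bullet E^*\otimes W$ whose anchor $\rho$ is non-trapping for a fixed metric. We fix Euclidean metrics and metric connections on the bundles $V^n$.

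Pseudodifferential operators are classical; see~\cite{Hor} for the calculus and for G\aa rding's inequality. If two operators have scalar principal symbols $f$ and $g$, their commutator has principal symbol $\frac1i\mathsf H_fg$, where $\mathsf H_f$ is the Hamiltonian vector field of $f$. A symbol with $\overline{\sigma(x,-\xi)}=\sigma(x,\xi)$ is the principal symbol of a real operator, and all our operators are chosen real.

\subsection{The contraction operator}

\begin{lem}\label{l:b}
On $T^*M\setminus0$ there are smooth sections $b_1,b_2$ of the pull-back of $E$, and a smooth function $\chi$ with values in $[0,1]$, with the following properties. All three are homogeneous of degree zero, $b_1$ and $\chi$ are even, and $b_2$ is odd. Moreover, if $q=\xi(\rho b_1)$ and $a=\xi(\rho b_2)$, then
\begin{enumerate}
\item $a\geq0$, $a$ vanishes only on $\Sigma$, and $\chi$ vanishes near $\Sigma$;
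\item $\G q>0$ wherever $\chi<1$;
\item $b=b_1-i\chi^2b_2$ vanishes nowhere.
\end{enumerate}
\end{lem}
\begin{proof}
Let $e_1,\dots,e_r$ span $E$, write $p_j=p_{e_j}$ and $\theta_j=\theta_{e_j}$, and put
$$b_1=\sum_j\theta_je_j,\qquad b_2=|\xi|^{-1}\sum_jp_je_j .$$
Then $a=|\xi|^{-1}\sum p_j^2$ and $q=\sum\theta_jp_j$. At $\xi\in\Sigma$ we get $\G q=\sum\theta_j^2>0$. The linear form $e\mapsto\theta_e(\xi)$ takes this same value on $b_1(\xi)$, so $b_1(\xi)\neq0$. Both inequalities persist on a symmetric conic neighborhood of $\Sigma$. Choose $\chi$ equal to $0$ near $\Sigma$ and to $1$ outside that neighborhood. Where $\chi<1$ we have $b_1\neq0$, and where $\chi=1$ we have $a>0$, hence $b_2\neq0$.
\end{proof}

Since $b$ has no zeros, contraction $\iota_b$ makes the complexification of $V^\bullet$ an exact complex over $T^*M\setminus0$. Let $\pi$ be the orthogonal projection onto $\ker\iota_b=\im\iota_b$.

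In each degree choose a self-adjoint operator of order zero with principal symbol $\pi$. Its essential spectrum lies in $\{0,1\}$. Take $c\in(0,1)$ outside its spectrum, and let $\Pi$ be its spectral projection for $(c,\infty)$. By the holomorphic functional calculus, $\Pi$ is a pseudodifferential operator with principal symbol $\pi$. We put
$$\K^n=\Pi\,\Gamma(V^n),\qquad \J^n=(1-\Pi)\Gamma(V^n),\qquad \iota=\Pi\,\mathrm{Op}(\iota_b)\,(1-\Pi),$$
where $\mathrm{Op}(\iota_b)$ has principal symbol $\iota_b$. The operator $\iota$ also has principal symbol $\iota_b$. It vanishes on $\K^{n+1}$ and maps $\J^{n+1}$ to $\K^n$. The terminology of the next lemma is explained in the appendix.

\begin{lem}\label{l:iota}
The map $\iota:\J^{n+1}\to\K^n$ is invertible modulo finite rank.
\end{lem}
\begin{proof}
By exactness of $\iota_b$, the operators $\iota\iota^*+1-\Pi$ on $V^n$ and $\iota^*\iota+\Pi$ on $V^{n+1}$ are elliptic. So they have pseudodifferential inverses modulo finite rank. They commute with $\Pi$, and restricting them to $\K^n$ and $\J^{n+1}$ yields a right and a left inverse of $\iota$ modulo finite rank.
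\end{proof}

Fix $n$. For a Koszul operator $D$ define an operator on $\Gamma(V^n)$ by
$$L_D=\iota D\,\Pi+(1-\Pi)D\,\iota .$$
It will take the place of the Laplacian. It commutes with $\Pi$, and
\begin{equation}\label{eq:block}
L_D|_{\K^n}=\iota\,T_D,\qquad\text{where}\quad T_D=(1-\Pi)D:\K^n\to\J^{n+1}.
\end{equation}
The anticommutator of $\iota_b$ and $i\rho_D^*\xi\wedge$ is the scalar $i\xi(\rho_Db)$. Also $\iota_b\pi=0$ and $(1-\pi)\iota_b=0$. Hence $L_D$ has the \emph{scalar} principal symbol
\begin{equation}\label{eq:symbol}
i\xi(\rho_Db)=iq_D+\chi^2a_D,\qquad q_D=\xi(\rho_Db_1),\quad a_D=\xi(\rho_Db_2).
\end{equation}

\subsection{The basic estimate}

Let $\Delta=1+\nabla^*\nabla$, and let $(u,v)_s=(\Delta^{s/2}u,\Delta^{s/2}v)_{L^2}$, with norm $\|\cdot\|_s$. Put
$$L'_D=\tfrac12[\Delta,L_D]\Delta^{-1}.$$
By~\eqref{eq:symbol}, $L_D'$ has order zero and a scalar principal symbol whose real part is $\G q_D$. Both $L_D$ and $L_D'$ depend linearly and continuously on $D$, as pseudodifferential operators.

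\begin{lem}\label{l:garding}
There are a neighborhood $\N$ of $Q$ and positive constants $c,C,C_k$ such that, for all $D\in\N$, all integers $k\geq0$ and all $v\in\Gamma(V^n)$,
$$\big((L_D+kL'_D)v,v\big)_0\geq(ck-C)\|v\|_0^2-C_k\|v\|_{-1/2}^2 .$$
\end{lem}

The point is that $\N$, $c$ and $C$ do not depend on $k$.

\begin{proof}
Let $\X$ be an operator of order zero with principal symbol $\chi$. Choose an even function $\chi_1$ of degree zero with values in $[0,1]$, equal to $0$ on $\Sigma$ and to $1$ on the support of $\chi$. The symbol $\tilde a_D=a_D+(1-\chi_1)|\xi|$ satisfies $\chi^2\tilde a_D=\chi^2a_D$, and $\tilde a_Q>0$ everywhere.

Quantize $\tilde a_D$ by a self-adjoint operator $A_D$ depending continuously on $D$. G\aa rding's inequality gives
$$(A_Dw,w)_0\geq c\|w\|_{1/2}^2-C\|w\|_0^2$$
for $D=Q$. With a smaller $c$ it holds for $D$ near $Q$, because $A_D-A_Q$ is then small as a map $H^{1/2}\to H^{-1/2}$. By~\eqref{eq:symbol}, the operator $\frac12(L_D+L_D^*)-\X^*A_D\X$ has order zero. It is thus bounded on $L^2$, uniformly for $D$ near $Q$. Therefore, with a larger $C$,
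\begin{equation}\label{eq:G1}
(L_Dv,v)_0\geq c\|\X v\|_{1/2}^2-C\|v\|_0^2 .
\end{equation}

By Lemma~\ref{l:b}, $\G q+C'\chi^2>0$ everywhere if $C'$ is large. G\aa rding's inequality gives, after adjusting $c$ and $C$,
\begin{equation}\label{eq:G2}
(L'_Dv,v)_0+C'\|\X v\|_0^2\geq c\|v\|_0^2-C\|v\|_{-1/2}^2 .
\end{equation}
As before this holds first for $D=Q$, and then near $Q$ since $L'_D-L'_Q$ is small on $L^2$. Now add $k$ times~\eqref{eq:G2} to~\eqref{eq:G1}, and use the interpolation inequality
$$kC'\|\X v\|_0^2\leq c\|\X v\|_{1/2}^2+C_k\|v\|_{-1/2}^2 .\qedhere$$
\end{proof}

\begin{lem}\label{l:energy}
There are a neighborhood $\N$ of $Q$ and an even integer $k_0\ge2$ such that, for all $D\in\N$ and all even $k\geq k_0$,
\begin{equation}\label{eq:energy}
(L_Du,u)_k\geq\|u\|_k^2-C_k\big(1+\|D\|_{C^{k+1}}\big)^2\|u\|_0^2 .
\end{equation}
\end{lem}
\begin{proof}
Take $\N$ as in Lemma~\ref{l:garding} and bounded in $C^2$, and take $k_0$ with $ck_0-C\geq2$. Write $k=2m$. The binomial formula for commutators reads
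$$\Delta^mL_D=(L_D+kL_D')\Delta^m+R_D,\qquad R_D=\sum_{j=2}^m\binom mj\ad_\Delta^j(L_D)\,\Delta^{m-j}.$$
We claim that
\begin{equation}\label{eq:rem}
\|R_Du\|_0\leq C_k\big(\|D\|_{C^2}\|u\|_{k-1}+\|D\|_{C^{k+1}}\|u\|_0\big).
\end{equation}
Indeed, $L_D$ is a sum of two terms $SDS'$, where $S$ and $S'$ are fixed operators of order zero. So $R_D$ is a linear combination of operators
$$\ad_\Delta^{j_1}(S)\,\ad_\Delta^{j_2}(D)\,\ad_\Delta^{j_3}(S')\,\Delta^{m-j},\qquad j=j_1+j_2+j_3\geq2 .$$
As $\Delta$ has scalar principal symbol, $\ad_\Delta$ raises the order by at most one. Thus the factors built from $S$ and $S'$ have orders $j_1$ and $j_3$. The differential operator $\ad_\Delta^{j_2}(D)$ has order $j_2+1$, and it puts at most $2j_2+1$ derivatives in total on the coefficients of $D$ and on its argument. By the Leibniz rule, $\|R_Du\|_0$ is bounded by a sum of products $\|D\|_{C^\alpha}\|u\|_\beta$ with
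$$\alpha+\beta\leq j_1+(2j_2+1)+j_3+k-2j\leq k+1,\qquad \beta\leq k+1-j\leq k-1 .$$
Interpolation between $(\alpha,\beta)=(2,k-1)$ and $(k+1,0)$ gives~\eqref{eq:rem}.

Applying Lemma~\ref{l:garding} to $v=\Delta^mu$, we obtain
$$(L_Du,u)_k\geq2\|u\|_k^2-C_k\|u\|_{k-1/2}^2-C_k\big(\|u\|_{k-1}+\|D\|_{C^{k+1}}\|u\|_0\big)\|u\|_k .$$
Interpolating the intermediate norms between $\|u\|_0$ and $\|u\|_k$ yields~\eqref{eq:energy}.
\end{proof}

\begin{prop}\label{p:param}
For $D$ in a neighborhood of $Q$, the family $T_D:\K^n\to\J^{n+1}$ is invertible modulo finite rank.
\end{prop}
\begin{proof}
Shrink $\N$ so that it is bounded in $C^{k_0+1}$. Let $R$ be a large multiple of the projection onto a large finite sum of low eigenspaces of $\Delta$. By~\eqref{eq:energy} we can arrange that
$$\big((L_D+R)u,u\big)_{k_0}\geq\tfrac12\|u\|_{k_0}^2\qquad\text{for all } D\in\N .$$
For $\epsilon>0$, the operator $\epsilon\Delta+L_D+R$ is then injective, and it is elliptic of index zero. So for smooth $f$ the equation $(\epsilon\Delta+L_D+R)u=f$ has a smooth solution. Since $\epsilon\Delta+R$ is non-negative for every inner product $(\cdot,\cdot)_k$, we get $\|u\|_{k_0}\leq2\|f\|_{k_0}$ and, from~\eqref{eq:energy},
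\begin{equation}\label{eq:tame}
\|u\|_k\leq\|f\|_k+C_k\big(1+\|D\|_{C^{k+1}}\big)\|f\|_{k_0}
\end{equation}
for all even $k\geq k_0$, uniformly in $\epsilon$. Let $\epsilon\to0$ and use Rellich's theorem. It follows that $L_D+R$ is bijective on $\Gamma(V^n)$, and that its inverse $G_D$ satisfies~\eqref{eq:tame}.

The identity $G_D-G_{D'}=G_D(L_{D'}-L_D)G_{D'}$ shows that this tame family is continuous. It is therefore smooth tame. So $L_D$ is invertible modulo finite rank. As $L_D$ commutes with $\Pi$, the same holds for its restriction to $\K^n$. We conclude by~\eqref{eq:block} and Lemma~\ref{l:iota}.
\end{proof}

\subsection{Finiteness}

We now assume that $Q^2=0$, and write $B^n\subset Z^n\subset\Gamma(V^n)$ for the coboundaries and the cocycles.

\begin{thm}\label{thm:hodge}
Let $Q$ be a Koszul operator on a closed manifold, with $Q^2=0$ and with non-trapping anchor.
\begin{enumerate}
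\item Each $Z^n/B^n$ is finite dimensional.
\item Choose any complements $\HH^n$ of $B^n$ in $Z^n$. There is a tame operator $h$ of degree $-1$, with image $K^\bullet$ and kernel $\HH^\bullet\oplus K^\bullet$, such that
$$\Gamma(V^n)=\HH^n\oplus B^n\oplus K^n .$$
The projections onto the three summands are $\pr=1-Qh-hQ$, $Qh$ and $hQ$.
\item For each $n$ and all Koszul operators $D$ in a neighborhood of $Q$, the map $hD:K^n\to K^n$ is bijective, and its inverses form a smooth tame family.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{p:param} and Lemma~\ref{l:app}, $T_Q$ has finite dimensional kernel and cokernel in every degree. Now $\K^n\cap Z^n\subset\ker T_Q$, and $\K^n+B^n=\K^n\oplus T_Q(\K^{n-1})$. So $\K^n\cap Z^n$ has finite dimension, and $\K^n+B^n$ has finite codimension. The kernel of the map $Z^n/B^n\to\Gamma(V^n)/(\K^n+B^n)$ is a quotient of $\K^n\cap Z^n$. This proves~1.

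The same two facts allow us to choose a closed complement $K^n$ of $Z^n$ that is commensurable with $\K^n$. Then $\HH^n\oplus K^n$ is commensurable with $\K^n$ too, so it has a closed complement $J^n$ commensurable with $\J^n$. Let $\varpi$ be the projection onto $J^n$ along $\HH^n\oplus K^n$. It differs from $1-\Pi$ by a continuous operator of finite rank. Hence it is tame, and by Proposition~\ref{p:param} the family
$$T'_D=\varpi D:K^n\to J^{n+1}$$
is invertible modulo finite rank. The map $T'_Q$ is bijective, since $Q:K^n\to B^{n+1}$ is bijective and $B^{n+1}$ is another complement of $\HH^{n+1}\oplus K^{n+1}$. By Lemma~\ref{l:app}, $T'_D$ has a smooth tame inverse for $D$ near $Q$.

Put $h=(T'_Q)^{-1}\varpi$. It has the stated image and kernel, and $hQ$ is the identity on $K^n$. This gives~2. Finally $hD|_{K^n}=(T'_Q)^{-1}T'_D$, which gives~3.
\end{proof}

\begin{cor}\label{c:finite}
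Let $E$ be a non-trapping Courant algebroid over a closed manifold. Then $H^n_{st}(E)$ is finite dimensional for every $n$. For each $n$, all Courant structures $E'$ close enough to $E$ satisfy $\dim H^n_{st}(E')\leq\dim H^n_{st}(E)$.
\end{cor}
\begin{proof}
The theorem applies by Example~\ref{ex:koszul}. Let $D$ be the differential of $E'$, so close to $Q$ that $hD$ is invertible on $K^m$ for all $m\leq n+1$. In these degrees $D$ is injective on $K^m$, and
\begin{equation}\label{eq:split}
\A^m=\HH^m\oplus K^m\oplus D(K^{m-1}).
\end{equation}
So the subcomplex $K^\bullet+D(K^{\bullet-1})$ has no cohomology in degrees $n$ and $n+1$. The quotient complex computes $H^n_{st}(E')$, and its term of degree $n$ is $\HH^n$.
\end{proof}

There is also a relative version. When the fibers are closed it includes the split base situation of~\cite{GG}, in which the anchor is transitive on each fiber.

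\begin{cor}
Let $E$ be a Courant algebroid over $M_0\times N$, where $M_0$ is closed and $N$ is arbitrary. Suppose that the anchor is tangent to $M_0$, and non-trapping on the fiber over $y_0\in N$. Then, for each $n$ and each small enough neighborhood $U$ of $y_0$, the group $H^n_{st}(E|_{M_0\times U})$ is the cohomology of a complex of free $C^\infty(U)$-modules of finite rank.
\end{cor}
\begin{proof}
The differential is $C^\infty(N)$-linear. After trivializing the bundles in the direction of $U$, it is a smooth family $Q_y$ of Koszul operators on $M_0$. Apply Theorem~\ref{thm:hodge} to $Q_{y_0}$. The decomposition~\eqref{eq:split} for $D=Q_y$ depends smoothly on $y$, and the quotient complex has terms $C^\infty(U,\HH^m)$ for $m=n-1,n,n+1$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:hodge} applies as well to a non-trapping Lie algebroid with coefficients in any representation. For instance, in the setting of Proposition~\ref{p:flag}, the Lie algebra cohomology $H^\bullet(\g',\Gamma(W))$ is finite dimensional for every equivariant vector bundle $W\to G/P$. This may be compared with the finite multiplicity theorem of Kobayashi and Oshima~\cite{KO}.
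\end{rem}

\section{Deformations of non-trapping Courant algebroids}\label{s:kur}

Let $H$ be the Hamiltonian of a non-trapping Courant algebroid $E$, and fix a decomposition of $\A^\bullet$ as in Theorem~\ref{thm:hodge}. A small change of the pseudo-metric can be undone by a bundle automorphism, so we keep it fixed. For $\beta\in\A^3$ put
$$D_\beta=\{H+\beta,\cdot\},\qquad F(\beta)=\tfrac12\{H+\beta,H+\beta\}=Q\beta+\tfrac12\{\beta,\beta\}.$$
Thus $H+\beta$ is a Courant structure exactly when $F(\beta)=0$. The derivative of $F$ at $\beta$ is $D_\beta$, and the Jacobi identity gives
\begin{equation}\label{eq:bianchi}
D_\beta F(\beta)=0,\qquad D_\beta^2=\{F(\beta),\cdot\}.
\end{equation}
We only consider $\beta$ so close to $0$ that $hD_\beta$ is invertible on $K^2$, $K^3$ and $K^4$. We write $(hD_\beta)^{-1}$ for these inverses.

\begin{lem}\label{l:chart}
The map $\Phi(\beta)=\big(\pr\beta,\;Qh\beta,\;hF(\beta)\big)$ is a diffeomorphism from a neighborhood of $0$ in $\A^3$ onto a neighborhood of $0$ in $\HH^3\oplus B^3\oplus K^3$.
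\end{lem}
\begin{proof}
The map $\Phi$ is smooth tame, with derivative $u\mapsto(\pr u,Qhu,hD_\beta u)$. This derivative has the inverse
$$(s,y,z)\mapsto s+y+(hD_\beta)^{-1}\big(z-hD_\beta(s+y)\big),$$
which is a smooth tame family. The Nash--Moser theorem applies.
\end{proof}

\begin{lem}\label{l:curv}
If $hF(\beta)=0$, then $F(\beta)=f-(hD_\beta)^{-1}hD_\beta f$, where $f=\pr F(\beta)$.
\end{lem}
\begin{proof}
We have $F(\beta)=f+w$ with $w\in K^4$, and $hD_\beta(f+w)=0$ by~\eqref{eq:bianchi}.
\end{proof}

For small $s\in\HH^3$ and $y\in B^3$, set $\beta(s,y)=\Phi^{-1}(s,y,0)$. We identify $\HH^n$ with $H^n_{st}(E)$ and define
$$H_s=H+\beta(s,0),\qquad \kappa(s)=\pr F(\beta(s,0)).$$
These are smooth maps on a ball $U\subset H^3_{st}(E)$ centered at $0$. Since the derivative of $\Phi$ at $0$ is the identity and $\pr Q=0$, we have
$$H_s=H+s+O(|s|^2),\qquad \kappa(s)=\tfrac12\pr\{s,s\}+O(|s|^3).$$

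\begin{thm}\label{thm:kur}
Let $E$ be a non-trapping Courant algebroid over a closed manifold.
\begin{enumerate}
\item For $s\in U$, the function $H_s$ is a Courant structure if and only if $\kappa(s)=0$ in $H^4_{st}(E)$.
\item Every Courant structure $\Theta$ in a $C^\infty$-neighborhood of $H$ is isomorphic to $H_{s(\Theta)}$ for some $s(\Theta)\in\kappa^{-1}(0)$, by a smooth isometry of $E$ isotopic to the identity. The point $s(\Theta)$ depends continuously on $\Theta$, and $s(H)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Part 1 follows from Lemma~\ref{l:curv}. For part 2 write $\Theta=H+\beta_0$. Since $F(\beta_0)=0$, we have $\beta_0=\beta(s_0,y_0)$ for some small $s_0$ and $y_0$. We shall move $y_0$ to $0$ along an orbit of the isometry group.

For $\beta$ near $0$ define
$$\gamma(\beta)=-(hD_\beta)^{-1}hy_0\in K^2,\qquad\text{so that}\quad QhD_\beta\gamma(\beta)=-y_0 .$$
Consider the ordinary differential equation in the finite dimensional space $\HH^3$
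$$\dot s=\pr D_\beta\gamma(\beta),\qquad\text{where}\quad\beta=\beta\big(s,(1-t)y_0\big),\qquad s(0)=s_0 .$$
Its right hand side is smooth in $(t,s,y_0)$ and vanishes for $y_0=0$. So if $\Theta$ is close enough to $H$, the solution exists for $t\in[0,1]$, stays in $U$, and depends continuously on $\Theta$. Let $\beta_t$ be the corresponding path, and write $D_t$, $\gamma_t$, $F_t$ for $D_{\beta_t}$, $\gamma(\beta_t)$, $F(\beta_t)$. Put
$$v_t=\dot\beta_t-D_t\gamma_t .$$

By construction $\pr v_t=0$ and $Qhv_t=0$, so $v_t\in K^3$. Differentiating $hF_t=0$ gives $hD_t\dot\beta_t=0$. Together with~\eqref{eq:bianchi} this yields $hD_tv_t=-h\{F_t,\gamma_t\}$, that is,
\begin{equation}\label{eq:v}
v_t=-(hD_t)^{-1}h\{F_t,\gamma_t\}.
\end{equation}
Now let $f_t=\pr F_t\in\HH^4$. Then
$$\dot f_t=\pr D_t\dot\beta_t=\pr\big(D_tv_t+\{F_t,\gamma_t\}\big).$$
By Lemma~\ref{l:curv} and~\eqref{eq:v}, the right hand side is a linear function of $f_t$, with coefficients continuous in $t$. As $f_0=0$, we get $f_t=0$ for all $t$. Hence $F_t=0$ and $v_t=0$.

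We have shown that $\Theta_t=H+\beta_t$ is a path of Courant structures with $\dot\Theta_t=\{\Theta_t,\gamma_t\}$. Here $\gamma_t\in\A^2$ is a smooth time dependent infinitesimal isometry of $E$. Since $M$ is closed, it integrates to an isotopy of isometries, which carries $\Theta_0=\Theta$ to $\Theta_t$. Finally $\Theta_1=H_{s(1)}$ and $\kappa(s(1))=0$, so we take $s(\Theta)=s(1)$.
\end{proof}

\begin{cor}
Let $E$ be a non-trapping Courant algebroid over a closed manifold. If $H^3_{st}(E)=0$, every Courant structure close enough to $E$ is isomorphic to $E$. If $H^4_{st}(E)=0$, every class in $H^3_{st}(E)$ is tangent to a smooth family of Courant algebroids.
\end{cor}

\begin{rem}
We used three properties of the bracket on $\A^\bullet$: it is a bidifferential graded Lie bracket, the operators $\{\Theta,\cdot\}$ are Koszul, and elements of $\A^2$ generate flows. The graded Lie algebra of vector fields on $A[1]$, for a vector bundle $A$, has the corresponding properties, and so has the Schouten algebra of $M$. Corollary~\ref{c:finite} and Theorem~\ref{thm:kur} therefore hold, with the same proofs, in two further cases. The first is that of non-trapping Lie algebroids, with the deformation cohomology of~\cite{CrM}. The second is that of Poisson structures whose cotangent algebroid is non-trapping, with Poisson cohomology. In both cases the relevant degrees are $2$ and $3$. A Poisson example is a leafwise area form on the weak stable foliation of the geodesic flow of a closed hyperbolic surface.
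\end{rem}

\section{Logarithmic Courant algebroids}\label{s:log}

Let $Y\subset M$ be a closed hypersurface with normal bundle $\nu$. Let $A$ be the Lie algebroid whose sections are the vector fields tangent to $Y$, and let $E=A\oplus A^*$, with the zero structure on $A^*$. This Courant algebroid is not regular if $Y\neq\emptyset$. It is non-trapping by Proposition~\ref{p:orbits}. Its naive complex is $\Gamma(\Lambda^\bullet A^*)$, whose cohomology is $H^\bullet(M)\oplus H^{\bullet-1}(Y)$ by the theorem of Mazzeo and Melrose~\cite{Mel93}.

\begin{prop}
The naive and standard cohomologies of $E$ coincide, so that $H^n_{st}(E)\cong H^n(M)\oplus H^{n-1}(Y)$. Every Courant algebroid close to $E$ is isomorphic to the twist of $E$ by a closed $3$-form on $A$.
\end{prop}
\begin{proof}
Here $\A^\bullet$ is the algebra of functions on $T^*[2]A[1]$. As a complex it is the direct sum of the subspaces $C_m$ of polynomial degree $m$ along the cotangent fibers, and $C_0=\Gamma(\Lambda^\bullet A^*)$.

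Let $m\geq1$, and filter $C_m$ by the degree in $\Lambda^\bullet A^*$. The graded differential is the Koszul differential of $\bigoplus_{i+j=m}\Gamma(\Lambda^iA\otimes S^jTM)$ induced by the anchor. Locally the anchor is the direct sum of an isomorphism and of multiplication by a defining function $x$ of $Y$. So the cohomology of this Koszul complex is $\Gamma(Y,\nu^{\otimes m})$, placed in $i=0$. Hence $C_m$ is quasi-isomorphic to a shift of the complex of the Lie algebroid $A|_Y$ with coefficients in $\nu^{\otimes m}$. The section $x\partial_x$ of $A|_Y$ is globally defined and central, and it acts on $\nu^{\otimes m}$ by $-m$. By Cartan's formula, $C_m$ is acyclic.

We may therefore choose $\HH^3\subset\Gamma(\Lambda^3A^*)$. For $s\in\HH^3$ we then have $F(s)=0$ and $\Phi(s)=(s,0,0)$. So $H_s=H+s$, and Theorem~\ref{thm:kur} gives the second claim.
\end{proof}

In particular $E$ is rigid when $H^3(M)=H^2(Y)=0$, for example when $Y$ is the equator of $S^4$. For other non-trapping Courant algebroids the naive cohomology misses some deformations, and these can change the leaves.

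\begin{ex}
Let $\mathfrak a$ have basis $e_1,e_2$ with $[e_1,e_2]=-e_2$. It acts on $\R P^1$ by $e_1\mapsto x\partial_x$ and $e_2\mapsto t\partial_x$. Let $A_t$ be the action Lie algebroid and $E_t=A_t\oplus A_t^*$. The vector field $x\partial_x$ has simple zeros, so $E_0$ is non-trapping. The point $x=0$ is a leaf only for $t=0$.

The derivative of the family at $t=0$ is a cocycle in $\A^3$ whose anchor sends $e_2$ to $\partial_x$. Naive cochains have zero anchor. Up to sign, the anchor of a coboundary sends $e_2$ to a vector field $[X,\rho(e_2)]+\rho(e)$, for some vector field $X$ and section $e$, and this vanishes at $x=0$. So the class of the family is a non-zero element of $H^3_{st}(E_0)$ that does not come from naive cohomology.
\end{ex}

\appendix
\section{Tame maps}

We follow Hamilton~\cite{Ham}. A continuous map $\Phi$ between graded Fr\'echet spaces is \emph{tame} if it locally satisfies estimates $\|\Phi(u)\|_k\leq C_k(1+\|u\|_{k+r})$ for all large $k$, with $r$ independent of $k$. It is \emph{smooth tame} if it is smooth and all its derivatives are tame. The sections of a vector bundle over a closed manifold form a tame space, for the equivalent $C^k$ and Sobolev gradings, and so does the image of a tame projection. Multilinear differential operators, pseudodifferential operators and continuous operators of finite rank are smooth tame, and so are composites of smooth tame maps. We use two theorems.
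\begin{description}
\item[(1)] If a smooth tame family of linear maps has a continuous tame family of inverses, the latter is smooth tame \cite[II.3.1.1]{Ham}.
\item[(2)] (Nash--Moser.) Let $\Phi$ be a smooth tame map from an open subset of a tame space to a tame space. If its derivatives have a smooth tame family of inverses, then $\Phi$ is locally invertible, with smooth tame local inverses \cite[III.1.1.1]{Ham}.
\end{description}

Consider smooth tame families of linear maps, with parameter $D$ near $Q$. Such a family has \emph{finite rank} if it is a composite $\alpha_D\beta_D$ of two smooth tame families, through a fixed space $\R^N$. These families form an ideal. A family $T_D$ is \emph{invertible modulo finite rank} if there is a smooth tame family $G_D$ such that $G_DT_D-1$ and $T_DG_D-1$ have finite rank.

Two closed subspaces are \emph{commensurable} if their intersection has finite codimension in each. If one is the image of a tame projection, so is the other. The identity of the intersection then extends to a map between them that is invertible modulo finite rank.

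\begin{lem}\label{l:app}
Let $T_D$ be invertible modulo finite rank. Then $T_Q$ has finite dimensional kernel and cokernel. If $T_Q$ is bijective, then so is $T_D$ for $D$ near $Q$, and the inverses form a smooth tame family.
\end{lem}
\begin{proof}
The first claim holds because the identity plus an operator of finite rank has finite dimensional kernel and cokernel. If $T_Q$ is bijective, then $T_Q^{-1}-G_Q=(1-G_QT_Q)T_Q^{-1}$ is continuous and of finite rank. Adding it to $G_D$, we may assume that $G_Q=T_Q^{-1}$.

Write $G_DT_D=1-\alpha_D\beta_D$. Then $\alpha_Q\beta_Q=0$, so the $N\times N$ matrix $\beta_Q\alpha_Q$ is nilpotent. Hence $1-\beta_D\alpha_D$ is invertible for $D$ near $Q$, and $G_DT_D$ has the smooth tame inverse $1+\alpha_D(1-\beta_D\alpha_D)^{-1}\beta_D$. The same argument applies to $T_DG_D$.
\end{proof}

\end{document}
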